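\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Raulot's inequality]{A difference-of-squares proof of Raulot's Sobolev inequality for the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Raulot's almost sharp Sobolev inequality for the Dirac operator on a closed spin manifold. We embed small balls isometrically in nearly conformally round spheres, and localize by an exact identity for the inverse Dirac operator. No error terms have to be absorbed, and no $L^q$ elliptic estimate is used. The same proof removes the invertibility hypothesis and gives the inequality with $\eps=0$ on every closed locally conformally flat spin manifold.
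\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n\ge2$ with Dirac operator $D$. Let $\omega_n$ be the volume of the unit $n$-sphere, and put
\[
q=\frac{2n}{n+1},\qquad K=\frac2n\,\omega_n^{-1/n}.
\]

\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $B_\eps$ such that
\begin{equation}\label{eq:main}
\Big|\int_M\langle D\varphi,\varphi\rangle\,dv\Big|
\le (K+\eps)\,\|D\varphi\|_q^2+B_\eps\|\varphi\|_q^2
\end{equation}
for all spinor fields $\varphi\in W^{1,q}$. If $g$ is locally conformally flat, in particular if $n=2$, this also holds for $\eps=0$.
\end{theorem}

\subsection*{Previous results}
For $\eps>0$ and invertible $D$, this is the main theorem of Raulot \cite[Theorem~3]{Ra}. It is the spinorial counterpart of Aubin's almost sharp Sobolev inequality \cite{Au}, in which the case $\eps=0$ is due to Hebey and Vaugon \cite{HV}. On the round sphere, \eqref{eq:main} holds with $\eps=0$ and no remainder, and $K$ is then the best constant. This follows from the eigenvalue estimates of Hijazi \cite{Hi} and B\"ar \cite{Ba}, together with a variational principle going back to Lott and Ammann \cite{Lo,Am}. See Wang and Zhang \cite{WZ} for a recent account and a stability theorem.

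The only earlier proof of \eqref{eq:main} that we know is Raulot's. It starts from the sphere inequality, transferred to $\mathbb R^n$. It uses a partition of unity and compares $D$ with the Euclidean Dirac operator in the Bourguignon--Gauduchon trivialization. The comparison and the cut-offs both produce error terms. These are absorbed by a chain of H\"older and Young inequalities and by an $L^q$ estimate for the inverse Dirac operator, obtained from pseudodifferential calculus.

\subsection*{What is new}
We remove both sources of error.
\begin{enumerate}
\item We never compare the Dirac operators of two non-conformal metrics. A small ball of $M$ is embedded \emph{isometrically} in a sphere $(S^n,h)$. Only a scalar quantity, the Yamabe constant of $h$, has to be compared with its round value.
\item We never estimate the norm of $D(\chi\varphi)$ for a cut-off function $\chi$. Instead we use the identity
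\[
\int_M\chi^2\langle D\varphi,\varphi\rangle\,dv
=(D_h^{-1}\alpha,\alpha)-(D_h^{-1}\beta,\beta),
\qquad \alpha=\chi D\varphi,\quad \beta=\nabla\chi\cdot\varphi .
\]
It has no cross term, and its two terms give the two terms of \eqref{eq:main}.
\end{enumerate}
The two improvements in Theorem~\ref{main}, namely that $D$ may have a kernel and that $\eps=0$ is allowed for locally conformally flat metrics, require no extra work. Section~\ref{sec:rate}, which is not needed for the theorem, shows that the proof also gives $B_\eps=O(1/\eps)$ for every metric.

\subsection*{Credit}
The quadratic partition of unity, the use of the skew-symmetry of Clifford multiplication, and the summation by Minkowski's inequality also occur in \cite{Ra}. The identity in (2) is an analogue, for the inverse Dirac operator, of the IMS localization formula \cite[\S3.1]{CFKS}. Lemma~\ref{sphere} below is known \cite{Hi,Ba,Lo,Am}. Its round case is taken as known in \cite{Ra}, but we prove it in full, so that no spinorial Sobolev inequality or eigenvalue estimate is assumed. Lemma~\ref{ball} rests on an easy case of the continuity of the Yamabe constant \cite[Chapter~4]{Be}, which we also prove. For the spinorial constant of small balls, compare Gro\ss e \cite{Gr}.

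\section{Standard facts}

We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product and $(\cdot,\cdot)$ for its integral. This does not change \eqref{eq:main}, since $D$ is symmetric. Thus $\langle X\cdot\varphi,\varphi\rangle=0$ and $|X\cdot\varphi|=|X||\varphi|$ for tangent vectors $X$. We write $R$ for scalar curvature, $\Delta=d^*d$, and $c_n=\frac{n}{4(n-1)}$. Besides the $L^2$ spectral theory of elliptic operators on closed manifolds, the Gauss--Bonnet theorem and the ordinary Sobolev embedding, we use three textbook facts; see \cite{Gi,LP}. All three already underlie the sphere inequality from which \cite{Ra} starts.

\smallskip
\noindent\emph{The Lichnerowicz formula} $D^2=\nabla^*\nabla+R/4$. Since $|D\psi|^2\le n|\nabla\psi|^2$, it gives Friedrich's inequality on a closed manifold:
\begin{equation}\label{eq:lich}
\int|D\psi|^2\,dv\ge c_n\int R\,|\psi|^2\,dv .
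\end{equation}

\noindent\emph{Conformal changes.} For a smooth function $w>0$, the spinor bundles of $h$ and $w^2h$ are identified, isometrically on each fibre, in such a way that
\begin{equation}\label{eq:conf}
D_{w^2h}\big(w^{-\frac{n-1}2}\psi\big)=w^{-\frac{n+1}2}D_h\psi .
\end{equation}
If $n\ge3$ and $w=u^{2/(n-2)}$, then $w^2R_{w^2h}=u^{-1}L_hu$, where $L_h=\frac{4(n-1)}{n-2}\Delta_h+R_h$. If $n=2$ and $w=e^u$, then $w^2R_{w^2h}=R_h+2\Delta_hu$.

\smallskip
\noindent\emph{The sharp scalar Sobolev inequality} \cite{Au,Ta}. For a metric $h$ on $S^n$, $n\ge3$, the Yamabe constant
\begin{equation}\label{eq:Y}
Y(h)=\inf_{0\ne u\in C^\infty(S^n)}
\frac{\int\big(\frac{4(n-1)}{n-2}|du|_h^2+R_hu^2\big)\,dv_h}
{\big(\int|u|^{\frac{2n}{n-2}}\,dv_h\big)^{\frac{n-2}{n}}}
\end{equation}
is conformally invariant, and the round metric $h_0$ has $Y(h_0)=n(n-1)\omega_n^{2/n}$.

\smallskip
For $n=2$ we define $Y(h)=8\pi$ for every metric on $S^2$, which agrees with the last formula. Whenever $Y(h)>0$ we put
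\[
A(h)=\big(c_nY(h)\big)^{-1/2}.
\]
In every dimension, $A(h)$ depends only on the conformal class of $h$, and $A(h_0)=K$.

\section{The proof}

\begin{lemma}\label{sphere}
Let $h$ be a metric on $S^n$ with $Y(h)>0$. Then $D_h$ is invertible, and
\[
|(D_h^{-1}\xi,\xi)|\le A(h)\,\|\xi\|_q^2\qquad\text{for every smooth spinor field }\xi .
\]
\end{lemma}

\begin{proof}
There are a smooth function $w>0$ and a constant $\mu\ge Y(h)\Vol(h)^{-2/n}$ with $w^2R_{w^2h}=\mu$. For $n\ge3$, take $w=u^{2/(n-2)}$, where $u>0$ is a first eigenfunction of $L_h$. The bound on its eigenvalue $\mu$ follows from \eqref{eq:Y} and H\"older's inequality. For $n=2$, take $\mu=8\pi/\Vol(h)$ and $w=e^u$, where $2\Delta_hu=\mu-R_h$. This equation is solvable by Gauss--Bonnet.

Suppose that $D_h\psi=\lambda\psi$ with $\psi\ne0$. By \eqref{eq:conf}, inequality \eqref{eq:lich} for the metric $w^2h$ and the spinor $w^{-(n-1)/2}\psi$ reads
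\[
\lambda^2\int w^{-1}|\psi|^2\,dv_h\ge c_n\,\mu\int w^{-1}|\psi|^2\,dv_h .
\]
So $\lambda^2\ge c_n\mu>0$. Hence $D_h$ is invertible and
\begin{equation}\label{eq:gap}
\|D_h^{-1}\|_{L^2\to L^2}\le A(h)\Vol(h)^{1/n}.
\end{equation}

Given $\xi$ and $t>0$, put $f=(|\xi|^2+t)^{1/(n+1)}$, $\bar h=f^2h$ and $\bar\xi=f^{-(n+1)/2}\xi$. Then $|\bar\xi|\le1$ and $dv_{\bar h}=f^n\,dv_h$. By \eqref{eq:conf}, and by \eqref{eq:gap} applied to $\bar h$,
\[
|(D_h^{-1}\xi,\xi)_h|=|(D_{\bar h}^{-1}\bar\xi,\bar\xi)_{\bar h}|
\le A(h)\Vol(\bar h)^{1+\frac1n}
=A(h)\Big(\int(|\xi|^2+t)^{q/2}\,dv_h\Big)^{2/q}.
\]
Let $t\to0$.
\end{proof}

\begin{lemma}\label{ball}
Let $p\in M$ and $\eps>0$. Some coordinate ball $U\ni p$ is isometric to an open subset of a sphere $(S^n,h)$ with $Y(h)>0$ and $A(h)\le K+\eps$. If $g$ is conformally flat near $p$, this also holds for $\eps=0$.
\end{lemma}

\begin{proof}
It suffices to find a conformal embedding. Indeed, a conformal change of $h$ then makes it isometric on a smaller ball, without changing $Y(h)$. If $g$ is conformally flat near $p$, we can therefore use $h_0$.

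In general, write $S^n=\mathbb R^n\cup\{\infty\}$ and let $g_{ij}$ be the components of $g$ in normal coordinates at $p$. Fix $\eta\in C_c^\infty(\mathbb R^n,[0,1])$ with $\eta=1$ on $\{|x|\le2\}$. For small $r>0$ define a metric on $S^n$, round near $\infty$, by
\[
h_r=\frac{4}{(1+|x|^2)^2}\Big(\delta_{ij}+\eta(x)\big(g_{ij}(rx)-\delta_{ij}\big)\Big)dx^i\,dx^j .
\]
The map $\exp_p(rx)\mapsto x$ embeds the geodesic ball $B(p,2r)$ conformally in $(S^n,h_r)$. As $r\to0$ we have $h_r\to h_0$ in $C^2$. So there are numbers $\theta_r\ge1$ tending to $1$ with
\[
\theta_r^{-1}h_0\le h_r\le\theta_rh_0,\qquad R_{h_r}\ge\theta_r^{-1}R_{h_0}>0 .
\]
For $n\ge3$, replacing $h_0$ by $h_r$ multiplies the numerator in \eqref{eq:Y} by at least $\theta_r^{-1-n/2}$ and the denominator by at most $\theta_r^{n/2-1}$. Thus $Y(h_r)\ge\theta_r^{-n}Y(h_0)$, which is trivially true for $n=2$ as well. Hence $A(h_r)\le\theta_r^{n/2}K$, and we can take $U=B(p,r)$ with $r$ small.
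\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eps>0$, or let $\eps=0$ if $g$ is locally conformally flat. Since $W^{1,q}$ embeds in $L^{2n/(n-1)}$, the dual of $L^q$, both sides of \eqref{eq:main} are continuous on $W^{1,q}$. So we may assume that $\varphi$ is smooth.

Let $U\subset(S^n,h)$ be as in Lemma~\ref{ball}, with $S^n$ oriented compatibly with $U$. An oriented ball has only one spin structure, so over $U$ the spinor bundles and Dirac operators of $M$ and $(S^n,h)$ coincide. For $\chi\in C_c^\infty(U,\mathbb R)$, extend the spinors
\[
\chi\varphi,\qquad \alpha=\chi D\varphi,\qquad\beta=\nabla\chi\cdot\varphi
\]
by zero to $S^n$. Then $D_h(\chi\varphi)=\alpha+\beta$ and $\langle\chi\varphi,\beta\rangle=0$. Since $D_h^{-1}$ is symmetric,
\begin{align*}
\int_M\chi^2\langle D\varphi,\varphi\rangle\,dv
=(\chi\varphi,\alpha-\beta)
&=\big(D_h^{-1}(\alpha+\beta),\alpha-\beta\big)\\
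&=(D_h^{-1}\alpha,\alpha)-(D_h^{-1}\beta,\beta).
\end{align*}
Applying Lemma~\ref{sphere} to $\alpha$ and to $\beta$, we get
\begin{equation}\label{eq:local}
\Big|\int_M\chi^2\langle D\varphi,\varphi\rangle\,dv\Big|
\le(K+\eps)\big(\|\chi D\varphi\|_q^2+\|\nabla\chi\cdot\varphi\|_q^2\big).
\end{equation}

Cover $M$ by finitely many such balls $U_i$. Take a partition of unity $\zeta_i\in C_c^\infty(U_i)$ and put $\chi_i=\zeta_i/(\sum_j\zeta_j^2)^{1/2}$, so that $\sum_i\chi_i^2=1$. For any finite family of spinor fields $\xi_i$,
\[
\Big(\sum_i\|\xi_i\|_q^2\Big)^{q/2}\le\int_M\Big(\sum_i|\xi_i|^2\Big)^{q/2}dv .
\]
This is the triangle inequality $\|\int F\|\le\int\|F\|$ for $F=(|\xi_i|^q)_i$ in the norm of $\ell^{2/q}$; note that $2/q>1$. Sum \eqref{eq:local} over the $\chi_i$, and apply this inequality to $\xi_i=\chi_iD\varphi$ and to $\xi_i=\nabla\chi_i\cdot\varphi$. The result is
\begin{equation}\label{eq:final}
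\Big|\int_M\langle D\varphi,\varphi\rangle\,dv\Big|
\le(K+\eps)\Big(\|D\varphi\|_q^2+\Big(\max_M\sum_i|\nabla\chi_i|^2\Big)\|\varphi\|_q^2\Big),
\end{equation}
which is \eqref{eq:main}.
\end{proof}

\section{A by-product: the size of the remainder}\label{sec:rate}

We do not decide whether \eqref{eq:main} holds with $\eps=0$ for every metric. However, the explicit form of \eqref{eq:final} shows that the constant $K$ itself is always admissible in the unsquared form of the inequality.

\begin{corollary}
On every closed Riemannian spin manifold of dimension $n\ge2$ one can take $B_\eps=O(1/\eps)$ as $\eps\to0$. Moreover, there is a constant $B$ such that
\[
\Big|\int_M\langle D\varphi,\varphi\rangle\,dv\Big|^{1/2}
\le K^{1/2}\|D\varphi\|_q+B\|\varphi\|_q\qquad\text{for all }\varphi\in W^{1,q}.
\]
\end{corollary}

\begin{proof}
Below, $r_0$ and $C$ denote positive constants depending only on $(M,g)$, and $0<r\le r_0$. In normal coordinates, $g_{ij}(rx)-\delta_{ij}=O(r^2)$ in $C^2(\operatorname{supp}\eta)$, uniformly in $p$. So in the proof of Lemma~\ref{ball} we can take $\theta_r=1+O(r^2)$, and the lemma holds for every ball $B(p,r)$ with $\eps=Cr^2$.

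Choose a maximal $r/2$-separated set $\{p_i\}$ in $M$. The balls $B(p_i,r/2)$ cover $M$. The balls $B(p_i,r/4)$ are disjoint, so by comparing volumes each point lies in at most $C$ of the balls $B(p_i,r)$. Take $\zeta_i\in C_c^\infty(B(p_i,r))$ with $\zeta_i=1$ on $B(p_i,r/2)$ and $|\nabla\zeta_i|\le C/r$, and put $\chi_i=\zeta_i/(\sum_j\zeta_j^2)^{1/2}$. Since $\sum_j\zeta_j^2\ge1$,
\[
\sum_i|\nabla\chi_i|^2\le\frac{\sum_i|\nabla\zeta_i|^2}{\sum_j\zeta_j^2}\le Cr^{-2}.
\]
With $a=\|D\varphi\|_q$ and $b=\|\varphi\|_q$, inequality \eqref{eq:final} now gives
\[
|(D\varphi,\varphi)|\le Ka^2+C\,(r^2a^2+r^{-2}b^2)\qquad(0<r\le r_0).
\]
This proves the first claim. For $\varphi\ne0$ choose $r^2=b/(a+r_0^{-2}b)\le r_0^2$. The right-hand side is then at most $Ka^2+2Cab+Cr_0^{-2}b^2$, which is at most $(K^{1/2}a+Bb)^2$ for $B=\max\{CK^{-1/2},\,C^{1/2}/r_0\}$.
\end{proof}

\begin{thebibliography}{99}

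\bibitem{Am} B. Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom. \textbf{17} (2009), 429--479.

\bibitem{Au} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{Ba} C. B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. \textbf{293} (1992), 39--46.

\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators, with Application to Quantum Mechanics and Global Geometry}, Springer, 1987.

\bibitem{Gi} N. Ginoux, \emph{The Dirac Spectrum}, Lecture Notes in Math. 1976, Springer, 2009.

\bibitem{Gr} N. Gro\ss e, \emph{On a conformal invariant of the Dirac operator on noncompact manifolds}, Ann. Global Anal. Geom. \textbf{30} (2006), 407--416.

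\bibitem{HV} E. Hebey and M. Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 57--93.

\bibitem{Hi} O. Hijazi, \emph{A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors}, Comm. Math. Phys. \textbf{104} (1986), 151--162.

\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. (N.S.) \textbf{17} (1987), 37--91.

\bibitem{Lo} J. Lott, \emph{Eigenvalue bounds for the Dirac operator}, Pacific J. Math. \textbf{125} (1986), 117--126.

\bibitem{Ra} S. Raulot, \emph{A Sobolev-like inequality for the Dirac operator}, J. Funct. Anal. \textbf{256} (2009), 1588--1617. Numbering refers to arXiv:0804.1024.

\bibitem{Ta} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.

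\bibitem{WZ} G. Wang and M. Zhang, \emph{Stability of spinorial Sobolev inequalities on $\mathbb S^n$}, arXiv:2508.09047 (2025).

\end{thebibliography}

\end{document}
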